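\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Lax formulation of multi--component KP and large BKP]{Lax formulation of multi--component KP and large BKP hierarchies by Shiota construction}
\author{Claude}
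\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui, Wang, Cao and Cheng derived scalar Lax equations with two shift operators from the bilinear equation of the 3--component KP hierarchy. We carry out this Shiota construction for any number $s$ of components, both for KP and for large BKP, and we prove the converse. In each case the solutions of the scalar Lax system correspond bijectively to the formal tau functions that do not vanish at the origin, taken up to exponential factors. The free Cauchy data are a solution of a lattice equation and $s$ arbitrary difference operators in one variable. We also obtain a scalar Lax description of the $s$--component DKP hierarchy, and characterize the $[n_1,\dots,n_s]$--KdV hierarchy by a single partial difference operator.
\end{abstract}

\maketitle

\section{Introduction}

The multi--component KP hierarchy \cite{DJKM,KL03} and its orthogonal analogues \cite{KL98} arise from free fermions in the form of bilinear equations. We begin by recalling these equations. Let $t=(t^{(1)},\dots,t^{(s)})$ with $t^{(i)}=(t^{(i)}_1,t^{(i)}_2,\dots)$, and put $\xi(t^{(i)},z)=\sum_kt^{(i)}_kz^k$. The symbol $t\pm[z^{-1}]_i$ means that each $t^{(i)}_k$ is replaced by $t^{(i)}_k\pm z^{-k}/k$. For $m\in\Z^s$ write $|m|=\sum m_i$. Given formal power series $\tau=(\tau_\nu(t))_{\nu\in\Z^s}$, set
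\[
X_i^{\pm}\tau(m,t)=(-1)^{m_1+\dots+m_{i-1}}z^{\pm m_i}e^{\pm\xi(t^{(i)},z)}\tau_{m\mp e_i}(t\mp[z^{-1}]_i).
\]
The $s$--component KP hierarchy is the equation
\begin{equation}\label{KP}
\sum_{i=1}^s\Res_z z^{-2}X_i^+\tau(m,t)\,X_i^-\tau(m',t')=0
\end{equation}
for $\tau$ supported on $|\nu|=-1$. (The usual convention $|\nu|=0$ differs by a translation of $\nu$.) The $[n_1,\dots,n_s]$--KdV hierarchy requires \eqref{KP} with the extra factor $z^{n_il}$ in the $i$--th term, for all $l\ge0$. The $s$--component large BKP hierarchy is
\begin{equation}\label{BKP}
\sum_{i=1}^s\sum_{\pm}\Res_z z^{-2}X_i^\pm\tau(m,t)\,X_i^\mp\tau(m',t')=\chi(m-m')\,\tau_m(t)\tau_{m'}(t'),
\end{equation}
where $\chi(m)=\frac12(1-(-1)^{|m|})$. For odd $|m|$ and $|m'|$ it involves only the $\tau_\nu$ with $|\nu|$ even, and this part is the $s$--component DKP hierarchy \cite{KL98,SZ}. We call a solution \emph{regular} if $\tau_\nu(0)\ne0$ for all $\nu$ in the relevant index set.

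The standard Lax forms of these hierarchies use matrix operators \cite{KL98,KL03,TZ,UT}. Shiota's alternative \cite{Shiota,CM} uses scalar operators in several variables, taken modulo a left ideal. Cui, Wang, Cao and Cheng \cite{CWCC} applied it to \eqref{KP} with $s=3$. From the bilinear equation they derived an operator $H$ relating two shifts, the Lax equations, and the Lax operator of the $[n_1,n_2,n_3]$--KdV hierarchy. They expected an extension to all $s$. They did not reconstruct a tau function from the Lax equations.

For \eqref{KP} with general $s$, scalar linear problems were obtained by Takasaki and Takebe \cite{TT}. Scalar Lax operators in shift operators appear in the work of Szablikowski and B{\l}aszak \cite{SB} and of Ma\~nas and Mart\'{\i}nez Alonso \cite{MM}, whose choice of shifts we follow. Recently Carlet, van de Leur and Shadrin \cite{CLS} derived multigraded Toda and constrained KP Lax presentations from the reduced bilinear equations. For \eqref{BKP} with $s=1$, the Lax form is the B--Toda hierarchy of Krichever and Zabrodin \cite{KZ}, and its relation with the bilinear equation is established in \cite{PZ,GWRC}. For $s=2$, our operator $H_{12}$ and one family of our flows occur in the discrete Novikov--Veselov hierarchy of Grushevsky and Krichever \cite{GK}.

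We prove the following for every $s$.
\begin{itemize}
\item Each of \eqref{KP} and \eqref{BKP} is \emph{equivalent}, for regular tau functions, to a closed system of scalar Lax equations (Theorems \ref{forward} and \ref{main}).
\item This system has a unique solution, in all times at once, for explicit free Cauchy data (Theorem \ref{main}). In particular its flows commute.
\item Every regular DKP tau function is obtained from the large BKP Lax system (Corollary \ref{DKP}).
\item The $[n_1,\dots,n_s]$--KdV hierarchy is characterized by one operator $\LL$, and every $\LL$ of the right shape that is compatible with the ideal occurs (Theorems \ref{red} and \ref{redconv}).
\end{itemize}
For \eqref{KP}, the direction from tau functions to Lax equations largely restates \cite{TT,MM,CWCC}. The new results are, to our knowledge, the converse and the Cauchy data for $s\ge3$, and the equivalence for \eqref{BKP} with $s\ge2$. The proofs use Sato's Grassmannian method \cite{Sato}. Their main point is that a point of the Grassmannian can be built from the Lax data at $t=0$ alone.

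Section 2 relates tau functions to wave functions. Section 3 studies the relations among the shift operators and solves the dressing problem at $t=0$. Section 4 proves the equivalence with the Lax equations, Section 5 treats the reduction, and Section 6 contains conclusions.

\section{The Hierarchies by Wave Functions}

\subsection{Notation and wave functions}
We treat the two hierarchies together. Each has a set $P$ of components, a lattice $Q$, and vectors $\al_p\in Q$ for $p\in P$.
\begin{itemize}
\item \textbf{Case A} (equation \eqref{KP}, $s\ge2$): $P=\{1,\dots,s\}$, $Q=\{m\in\Z^s:|m|=0\}$, $\al_1=e_1-e_2$, and $\al_p=e_p-e_1$ for $p\ge2$.
\item \textbf{Case B} (equation \eqref{BKP}, $s\ge1$): $P=\{\pm1,\dots,\pm s\}$, $Q=\Z^s$, $\al_{\pm i}=\pm e_i$. We put $m_{-i}=-m_i$ and $t^{(-i)}=-t^{(i)}$.
\end{itemize}
In both cases $(\al_p)_p=1$ and $(\al_p)_q\le0$ for $q\neq p$.

Let $\OO=\C[[t]]$. A Laurent series in $z^{-1}$ has \emph{exact order} $r$ if it equals $z^r(c+O(z^{-1}))$ with $c$ invertible. Let $\V=\C((z^{-1}))^{2s}$, with components indexed by $\pm1,\dots,\pm s$ and with the nondegenerate symmetric form
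\[
(v,v')=\sum_{i=1}^s\Res_zz^{-2}(v_iv'_{-i}+v_{-i}v'_i).
\]
For $\nu\in\Z^s$ the subspace $\U_\nu=\{v:v_{\pm i}\in z^{\pm\nu_i}\C[[z^{-1}]]\}$ equals its own orthogonal complement. Write $X\tau(m,t)\in\V[[t]]$ for the vector with components $X_i^\pm\tau(m,t)$.

Let $V=\C((z^{-1}))^P$. Thus $V=\V$ in case B, while in case A we have $\V=V\oplus V^-$, where $V^-$ collects the negative components. For $m\in Q$ put
\[
U_m=\{v\in V: v_p\in z^{m_p}\C[[z^{-1}]]\ \text{for all }p\in P\}.
\]
Let $U_m^p\subset U_m$ be the hyperplane where the coefficient of $z^{m_p}$ in $v_p$ vanishes. A subspace $W\subset V$ is \emph{transversal} if $V=W\oplus U_m^p$ for all $m\in Q$ and $p\in P$. We write $e^\xi$ for multiplication of the $p$--th component by $e^{\xi(t^{(p)},z)}$.

The wave function $\Psi:Q\to V[[t]]$ of a regular $\tau$ is
\[
\text{(A)}\quad\Psi_i(m,t)=\frac{X_i^+\tau(m,t)}{\tau_{m-e_1}(t)},\qquad
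\text{(B)}\quad\Psi_{\pm i}(m,t)=\frac{X_i^\pm\tau(m,t)}{\tau_m(t)}.
\]
It has the form
\[
\Psi_p=z^{m_p}e^{\xi(t^{(p)},z)}\sum_{k\ge0}w_{p,k}(m,t)z^{-k},\qquad w_{p,0}\in\OO^\times .
\]
In case A we have $w_{1,0}=1$. In case B equation \eqref{BKP} reads
\begin{equation}\label{wavebil}
(\Psi(m,t),\Psi(m',t'))=\chi(m-m').
\end{equation}
By an \emph{initial wave function} we mean any map $\psi:Q\to V$ such that $\psi_p(m)$ has exact order $m_p$, and
\begin{equation}\label{norm}
\text{(A)}\quad\psi_1(m)=z^{m_1}(1+O(z^{-1})),\qquad\text{(B)}\quad(\psi(m),\psi(m'))=\chi(m-m').
\end{equation}
For example, $\Psi(\cdot,0)$ is one.

\begin{lemma}\label{tri}
Suppose that $\psi_p(m)$ has exact order $m_p$ for all $m$ and $p$. Then for any $m$ and $q$, the vectors $\psi(m)$ and $\psi(m+k\al_p)$, $p\in P$, $k\ge1$, form a basis of a complement of $U_m^q$.
\end{lemma}
\begin{proof}
The vector $\psi(m+k\al_p)$ has exact order $m_p+k$ in component $p$, and order at most $m_r$ in each other component $r$. So these vectors give a triangular basis of $V/U_m$. The vector $\psi(m)$ spans $U_m/U_m^q$.
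\end{proof}

\subsection{The subspace of a tau function}
For regular $\tau$, let $W_\tau\subset V$ be the span of all Taylor coefficients of all $\Psi(m,t)$.

\begin{proposition}\label{Wtau}
The subspace $W_\tau$ is transversal and is spanned by the $\Psi(m,0)$. In case A it consists of all vectors of $V$ orthogonal to every $X^-\tau(m',0)\in V^-$.
\end{proposition}
\begin{proof}
By Lemma \ref{tri}, the $\Psi(\cdot,0)$ and $U_m^p$ together span $V$.

(A) By \eqref{KP}, $W_\tau$ is orthogonal to all $X^-\tau(m',0)$. So it suffices to show that a vector $w\in U_m^p$ orthogonal to all of them is zero. Put $\nu=m-e_p$. Then $U_m^p=\U_\nu\cap V$, and $w$ is orthogonal to $U'=\U_\nu\cap V^-$. For $|m'|=-2$ the series $X_i^-\tau(m',0)$ has exact order $-m_i'$. Taking $m'=\nu-ke_i+(k-1)e_j$, with $k\ge1$ and one fixed $j\ne i$ for each $i$, we get a triangular basis of $V^-/U'$. Hence $w=0$.

(B) Let $w\in W_\tau\cap U_m^p$. By \eqref{wavebil}, $(w,\Psi(m',0))$ depends only on the parity of $|m'|$. It vanishes for $m'=m$ and for $m'=m-\al_p$, because $w$ lies in both isotropic subspaces $U_m$ and $U_{m-\al_p}$. Thus $w$ is orthogonal to all $\Psi(m',0)$ and to $U_m$, so $w=0$.
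\end{proof}

\begin{corollary}\label{vanish}
Let $\Phi\in W_\tau[[t]]$. If $\Phi\in e^\xi U_m^p[[t]]$, then $\Phi=0$. If $\Phi\in e^\xi U_m[[t]]$, then $\Phi\in\OO\,\Psi(m,t)$.
\end{corollary}
\begin{proof}
In the first case a nonzero Taylor coefficient of least degree would lie in $W_\tau\cap U_m^p$. The second case reduces to the first by subtracting a multiple of $\Psi(m,t)$.
\end{proof}

\subsection{Tau functions from initial wave functions}
Let $w\in\V$ act on arbitrary families $\tau\in\prod_{\nu\in\Z^s}\OO$ by
\[
(w\tau)_\nu(t)=(X\tau(\nu,t),w).
\]
We use the $s$--component boson--fermion correspondence \cite{DJKM,KL03} in the following form. These operators satisfy $ww'+w'w=(w,w')$, and the span $F$ of the functionals $\tau\mapsto(\pa_t^a\tau_\nu)(0)$ is an irreducible right module over the Clifford algebra $\mathrm{Cl}$ of $\V$. The families $\tau$ are exactly the linear functionals on $F$.

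\begin{lemma}\label{spinor}
Let $\W$ be isotropic and $\V=\W\oplus\U_\nu$. Then $\W^\perp=\W$. The $\tau$ with $\W\tau=0$ form a line, and the nonzero ones satisfy $\tau_\nu(0)\ne0$.
\end{lemma}
\begin{proof}
A vector in $\W^\perp\cap\U_\nu$ is orthogonal to $\V$, so $\W^\perp=\W$. Since $X\tau(\nu,0)\in\U_\nu$, the functional $\mathrm{ev}_\nu:\tau\mapsto\tau_\nu(0)$ is killed by $\U_\nu$. Hence $F$ is a nonzero quotient of the irreducible Fock module $\mathrm{Cl}/\U_\nu\mathrm{Cl}\cong\bigwedge\W$, and is therefore isomorphic to it. It follows that $F=\C\,\mathrm{ev}_\nu\oplus F\W$, which is the claim.
\end{proof}

\begin{lemma}\label{pair}
In case B, let $W_0$ be an isotropic complement of $U_0$, and let $\tau^0\neq0$ satisfy $W_0\tau^0=0$. Let $v_0\notin W_0$ be isotropic, choose $v_1\in W_0$ with $(v_0,v_1)=1$, and put $K=W_0\cap v_0^\perp$. Then $\tau^0$ is supported on even $|\nu|$, and $\tau=\tau^0+v_0\tau^0$ satisfies
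\[
X\tau(m,t)\in\tau_m(t)\,v_a+K[[t]]\qquad\text{for }|m|\equiv a\ (\mathrm{mod}\ 2),\quad a=0,1.
\]
In particular $\tau$ solves \eqref{BKP}.
\end{lemma}
\begin{proof}
Every $w\in\V$ reverses parity, so the even and odd parts of $\tau^0$ are both killed by $W_0$. By Lemma \ref{spinor} the odd part is zero. Put $\tau^1=v_0\tau^0$. The Clifford relations give $v_0\tau=\tau^1$, $v_1\tau=\tau^0$ and $K\tau=0$. Hence $X\tau(m,t)-\tau_m(t)v_a$ is orthogonal to $K+\C v_0+\C v_1=W_0+\C v_0$. The orthogonal complement of this space is $K$. Equation \eqref{BKP} follows, because $K$ is orthogonal to $K$, $v_0$ and $v_1$.
\end{proof}

\begin{proposition}\label{tauexists}
If the span $W$ of an initial wave function $\psi$ is transversal, then $\psi=\Psi(\cdot,0)$ for a regular tau function.
\end{proposition}
\begin{proof}
(A) Let $W'\subset V^-$ be the annihilator of $W$. For $|\nu|=-1$ write $\U_\nu=U\oplus U'$ with $U\subset V$ and $U'\subset V^-$, so that $V=W\oplus U$. Then $W'\cap U'=0$. Given $v'\in V^-$, consider the functional on $V$ that is zero on $W$ and equals $(\cdot,v')$ on $U$. It vanishes on $z^{-k}\C[[z^{-1}]]^s$ for large $k$, so it is represented by a vector of $V^-$. This vector lies in $W'$ and differs from $v'$ by an element of $U'$. Therefore $\W=W\oplus W'$ is an isotropic complement of every $\U_\nu$ with $|\nu|=-1$.

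Take $\tau\ne0$ with $\W\tau=0$. Each of $W$ and $W'$ shifts $|\nu|$ by a fixed amount, so each part of $\tau$ with fixed $|\nu|$ is killed by $\W$. By Lemma \ref{spinor}, $\tau$ is supported on $|\nu|=-1$ and is nonzero at $t=0$ at all these sites. The condition $\W\tau=0$ says that $X^+\tau\in W[[t]]$ and $X^-\tau\in W'[[t]]$, which gives \eqref{KP}. Finally $\Psi(m,0)-\psi(m)\in W\cap U_m^1=0$.

(B) Put $v_0=\psi(0)$ and $v_1=\psi(e_1)$, and define $\varphi_a=(\cdot,v_{1-a})$ on $W$. By \eqref{norm}, $\varphi_a(\psi(m))$ is $1$ if $|m|\equiv a$ and $0$ otherwise. Hence on $W$
\[
(w,w')=\varphi_0(w)\varphi_1(w')+\varphi_1(w)\varphi_0(w'),
\]
and $W_a=\ker\varphi_a$ is isotropic. Transversality gives $W+U_m=V$ and $W\cap U_m=\C\psi(m)$. So $V=W_a\oplus U_m$ whenever $|m|\equiv a$.

Apply Lemma \ref{pair} to $W_0,v_0,v_1$. The odd part $\tau^1=v_0\tau^0$ is nonzero, since $v_1\tau^1=\tau^0$, and it is killed by $W_1=K+\C v_0$. By Lemma \ref{spinor}, $\tau$ is regular. For $|m|\equiv a$ we have $\Psi(m,0)\in(v_a+K)\cap U_m$. This vector is a multiple of $\psi(m)$ on which $\varphi_a=1$, so it equals $\psi(m)$.
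\end{proof}

\section{Relations Among the Shift Operators}

In this section $\B$ is the ring of functions on $Q$ with values in either $\OO$ or $\C$. Let $\La^m$ be the shift by $m\in Q$, and put
\[
\La_p=\La^{\al_p},\qquad\E=\bigoplus_{m\in Q}\B\La^m,\qquad\E_p=\B((\La_p^{-1})).
\]
For an operator $Y$, we write $\La^m(Y)$ for $Y$ with shifted coefficients. Exact order in $\E_p$ is defined as for series in $z^{-1}$. The subscripts $>0$ and $\ge0$ on elements of $\E_p$ refer to powers of $\La_p$. The adjoint is the anti--automorphism $(b\La^m)^*=\La^{-m}b$.

In case A put $T_i=\La_i^{-1}$ for $i\ge2$, so that $\La_1=T_2$. For invertible functions $\rho_{ij}=-\rho_{ji}$, $i\ne j$, define
\begin{align*}
&\text{(A)}\quad H_{ij}=T_i-T_j-\rho_{ij},&&2\le i,j\le s,\\
&\text{(B)}\quad H_{ij}=\La_i\La_j-1-\rho_{ij}(\La_i-\La_j),&&1\le i,j\le s.
\end{align*}
Let $\I$ be the left ideal of $\E$ that they generate. We call $\rho$ \emph{compatible} if for all distinct $i,j,k$
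\begin{align}
&\text{(A)}\quad\rho_{ij}+\rho_{jk}+\rho_{ki}=0,\qquad \frac{T_k(\rho_{ij})}{\rho_{ij}}=\frac{T_i(\rho_{jk})}{\rho_{jk}},\label{HM}\\
&\text{(B)}\quad D_{ijk}\,\La_k(\rho_{ij})=-\rho_{ij},\qquad D_{ijk}=\rho_{ij}\rho_{jk}+\rho_{jk}\rho_{ki}+\rho_{ki}\rho_{ij}.\label{ST}
\end{align}
These are the Hirota--Miwa equation and the star--triangle form of Miwa's discrete BKP equation. Their role as consistency conditions for the $H_{ij}$ is classical \cite{Miwa,NS,Doliwa}. For instance, the constants $\rho_{ij}=a_i-a_j$ in case A and $\rho_{ij}=(a_i+a_j)/(a_i-a_j)$ in case B are compatible for generic $a_i$. For the rest of this section $\rho$ is compatible.

Fix $p\in P$. Solving $H=0$ for the other shifts gives the following elements of $\E_p$:
\begin{equation}\label{R}
\begin{aligned}
&\text{(A)}\quad T_j\mapsto R_j=T_k+\rho_{jk},&&k=\max(p,2),\ j\ne k,\\
&\text{(B)}\quad \La_j\mapsto R_j=(\La_i+\rho_{ij})^{-1}(\rho_{ij}\La_i+1),&&i=|p|,\ j\ne i.
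\end{aligned}
\end{equation}
These shifts together with $\La_p$ correspond to a basis of $Q$. We call them the basic shifts for $p$.

\begin{lemma}\label{proj}
There is a left $\B$--linear map $\pi_p:\E\to\E_p$ that fixes $\B[\La_p^{\pm1}]$, extends \eqref{R}, vanishes on $\I$, and satisfies
\[
\pi_p(\La^mA)=\La^m(\pi_pA)\,\pi_p(\La^m).
\]
The operator $\pi_p(\La^m)$ has exact order $m_p$.
\end{lemma}
\begin{proof}
Let $\La_p$ act on $\E_p$ by left multiplication. Let a basic shift $\La^\gamma$ with image $R$ in \eqref{R} act by $\La^\gamma\circ Y=\La^\gamma(Y)R$. Since $R$ has exact order $\gamma_p$, this is a bijection, and it commutes with $\La_p$. We show that these actions commute with each other and that $H_{ij}\circ1=0$ for all $i,j$. Then $\E$ acts on $\E_p$, and $\pi_p(A)=A\circ1$ has all the stated properties.

(A) The ratio $\kappa=T_k(\rho_{ij})/\rho_{ij}$ is symmetric in $i,j,k$ by \eqref{HM}. For $i,j\neq k$ we have
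\[
T_i(R_j)R_i=T_k^2+\big(T_k(\rho_{ik})+\kappa\rho_{jk}\big)T_k+\kappa\rho_{jk}\rho_{ik}.
\]
Exchanging $i$ and $j$ changes the middle coefficient by $\pm\kappa(\rho_{ij}+\rho_{jk}+\rho_{ki})=0$. So the actions commute. Also $R_i-R_j=\rho_{ij}$, which gives $H_{ij}\circ1=0$.

(B) Take any $y,y_i,y_j,y_k$ in a left $\B$--module, and put $y_{ab}=y+\rho_{ab}(y_a-y_b)$. By \eqref{ST},
\begin{equation}\label{cube}
y_k+\La_k(\rho_{ij})(y_{ik}-y_{jk})=-D_{ijk}^{-1}\big(\rho_{ij}\rho_{ik}y_i+\rho_{ji}\rho_{jk}y_j+\rho_{ki}\rho_{kj}y_k\big).
\end{equation}
The right side is symmetric in $i,j,k$. Now take $i=|p|$ and $(y,y_i,y_j,y_k)=(1,\La_i,R_j,R_k)$. Then $y_{ij}=\La_iR_j$ and $y_{ik}=\La_iR_k$ by \eqref{R}. Put $Y=y_{jk}$. The left sides of \eqref{cube} with $i$ and with $j$ in place of $k$ are equal, that is,
\[
\La_iY=R_j+\La_j(\rho_{ik})(\La_iR_j-Y).
\]
Solving for $Y$ gives $Y=\La_j(R_k)R_j$. Since $Y$ is symmetric in $j,k$, the actions commute. The definition of $Y$ then says $H_{jk}\circ1=0$, and $H_{ij}\circ1=0$ holds by \eqref{R}.
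\end{proof}

\begin{proposition}\label{decomp}
Let $\E^0=\B\oplus\bigoplus_{p\in P}\bigoplus_{k\ge1}\B\La_p^k$. Then $\E=\E^0\oplus\I$ and $\I=\bigcap_p\ker\pi_p$.
\end{proposition}
\begin{proof}
For $A\in\E^0$, the terms of $A$ with positive powers of $\La_p$ are $(\pi_pA)_{>0}$, since $\pi_p(\La_q^k)$ has order at most $0$ for $q\ne p$. So $\E^0\cap\bigcap_p\ker\pi_p=0$. It remains to prove $\La^m\in\E^0+\I$ for all $m$.

(B) Suppose that $m_i,m_j\ne0$ with $i\neq j$. A shift of $H_{ij}$ is supported on the unit square with corner $m$ that points towards the origin, and its four coefficients are invertible. It expresses $\La^m$ modulo $\I$ through three shifts with smaller $\sum|m_k|$. Induction finishes the proof.

(A) Let $d\in\Z^s$ with $|d|=1$. The relations $\La^{d-e_1}H_{ij}\in\I$ show that, modulo $\I$, each of $\La^{d-e_1},\dots,\La^{d-e_s}$ is a $\B$--combination of any two others. We use induction on $\|m\|=\sum_p\max(m_p,0)$.

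If $m_p,m_q>0$ with $p\neq q$, choose $k$ with $m_k<0$. Then $\La^m$ is congruent to a combination of $\La^{m+e_k-e_p}$ and $\La^{m+e_k-e_q}$, both of smaller norm. Now let $m_p$ be the only positive coordinate, and write $\al_p=e_p-e_q$. If $m\ne m_p\al_p$, then $m_k<0$ for some $k\ne q$, and we use the same two shifts. The first has smaller norm. The second has the same norm and is one step closer to $m_p\al_p$, so the procedure terminates.
\end{proof}

A \emph{series of type $p$} is a function $\psi(m)=z^{m_p}\sum_{k\ge0}w_k(m)z^{-k}$ with $w_0$ invertible. Over $\OO$ we allow the extra factor $e^{\xi(t^{(p)},z)}$. Its wave operator is $S=\sum_kw_k\La_p^{-k}$, and its Lax operator is $L=S\La_pS^{-1}$. For $Y\in\E_p$, the equation $Y\psi=0$ forces $YS=0$ and hence $Y=0$. In particular $L$ is the only element of $\E_p$ with $L\psi=z\psi$. We call $\psi$ a \emph{formal solution} if $\I\psi=0$. Let $\ell_p=\Z\al_p$.

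\begin{lemma}\label{formal}
Let $\psi$ be a series of type $p$.
\begin{enumerate}
\item $\psi$ is a formal solution if and only if $\La^\gamma\psi=\pi_p(\La^\gamma)\psi$ for the basic shifts. In that case $A\psi=\pi_p(A)\psi$ for all $A\in\E$.
\item The Lax operator of a formal solution satisfies
\begin{equation}\label{C}
\La^m(L)\,\pi_p(\La^m)=\pi_p(\La^m)\,L,\qquad m\in Q.
\end{equation}
\item Every series of type $p$ given only on $\ell_p$ extends to a unique formal solution.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\La^\gamma\psi=Y\psi$ for a unique $Y\in\E_p$, and the relation $H\psi=0$ identifies $Y$ with the operator in \eqref{R}. Conversely, the equations for the basic shifts give $\La^\gamma(Y\psi)=(\La^\gamma\circ Y)\psi$ for all $Y\in\E_p$. Hence $A\psi=\pi_p(A)\psi$, and $\I\psi=0$.

(2) Apply $\La^m$ to $L\psi=z\psi$ and use (1).

(3) By (1), an extension must be $\psi(m)=(\pi_p(\La^m)\psi)(0)$, and the right side uses only values on $\ell_p$. This formula defines a series of exact order $m_p$. By linearity it gives $(A\psi)(m)=(\pi_p(\La^mA)\psi)(0)$ for $A\in\E$, which vanishes for $A\in\I$.
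\end{proof}

In case B put $J_i=\La_i-\La_i^{-1}$, so that $J_i^{-1}=\La_i^{-1}+\La_i^{-3}+\cdots$ in $\E_i$. Let $\psi_p$, $p\in P$, be series of type $p$ with wave operators $S_p$, and let $k>0$. In $(\psi(m),\psi(m-k\al_i))$ only the term $\Res_zz^{-2}\psi_i(m)\psi_{-i}(m-k\al_i)$ can be nonzero. It equals the coefficient of $\La_i^{-k}$ in $S_i\La_i^{-1}S_{-i}^*$ at $m$ (compare \cite{AvM,GWRC}). Also $(\psi(m),\psi(m))=0$. Therefore
\begin{equation}\label{line}
(\psi(m),\psi(m'))=\chi(m-m')\ \text{ whenever }m-m'\in\ell_i
\iff S_i\La_i^{-1}S_{-i}^*=J_i^{-1}.
\end{equation}
The right side implies $L_{-i}^*=J_iL_iJ_i^{-1}$ for the corresponding Lax operators.

We can now describe the phase space. \emph{Lax data} consist of a compatible $\rho$ and operators $L_p\in\E_p$, $p\in P$, of exact order one, that satisfy \eqref{C} and
\begin{equation}\label{constraint}
\text{(A)}\quad L_1=\La_1+\text{lower terms},\qquad\text{(B)}\quad L_{-i}^*=J_iL_iJ_i^{-1},\quad 1\le i\le s.
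\end{equation}
It is enough to impose \eqref{C} for the basic shifts. \emph{Cauchy data} consist of a compatible $\rho$ over $\C$ and, for $i=1,\dots,s$, an arbitrary operator $L_i^0$ of exact order one in $\La_i$, with complex coefficients given only on the line $\ell_i$. In case A we require $L_1^0$ to be monic.

\begin{proposition}\label{static}
For any Cauchy data there is an initial wave function $\psi$ with $\I\psi=0$ and $L_i^0\psi_i=z\psi_i$ on $\ell_i$. It is unique up to $\psi_p\mapsto c_p(z)\psi_p$, where $c_p\in\C[[z^{-1}]]^\times$ and
\[
\text{\rm(A)}\quad c_1=1+O(z^{-1}),\qquad\text{\rm(B)}\quad c_ic_{-i}=1.
\]
The span of $\psi$ is transversal. The Lax operators of its components, with $\rho$, are the only Lax data over $\C$ that restrict to the given Cauchy data.
\end{proposition}
\begin{proof}
Let $u$ be the leading coefficient of $L_i^0$. On $\ell_i$, the equation $L_i^0\psi_i=z\psi_i$ is a sequence of recursions
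\[
u(m)w_k(m+\al_i)-w_k(m)=\text{a linear expression in }w_0,\dots,w_{k-1}.
\]
So $\psi_i$ exists on $\ell_i$ and is unique up to a factor $c_i(z)$. Extend it to $Q$ by Lemma \ref{formal}(3).

In case A choose $w_0=1$ for $\psi_1$ on $\ell_1$. All $\pi_1(\La^m)$ are monic by \eqref{R}, so \eqref{norm} holds.

In case B, \eqref{norm} and \eqref{line} force $S_{-i}^*=\La_iS_i^{-1}J_i^{-1}$. We take this as the definition of $\psi_{-i}$ and check that it is a formal solution. For $j\ne i$ write $\rho=\rho_{ij}$ and $R^\pm=\pi_{\pm i}(\La_j)$. In $\E_i$ we have
\[
(\rho\La_i+1)J_i^{-1}(\La_i^{-1}\rho+1)-(\La_i+\rho)J_i^{-1}(\La_i^{-1}+\rho)=\rho J_iJ_i^{-1}-J_i^{-1}J_i\rho=0.
\]
By \eqref{R} this means
\begin{equation}\label{green}
R^+J_i^{-1}(R^-)^*=J_i^{-1}.
\end{equation}
Since $\La_j(S_i)=R^+S_i$, we get
\[
\La_j(S_{-i}^*)=\La_iS_i^{-1}(R^+)^{-1}J_i^{-1}=S_{-i}^*(R^-)^* .
\]
Thus $\La_j\psi_{-i}=R^-\psi_{-i}$, and Lemma \ref{formal}(1) applies.

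Next fix $m'$ and consider the function $m\mapsto(\psi(m),\psi(m'))-\chi(m-m')$. It is killed by $\I$, because each $H_{ij}$ kills $1$ and $(-1)^{|m|}$. By \eqref{line} it vanishes at all points $m'+k\al_p$, $k\ge0$. By Proposition \ref{decomp} it vanishes everywhere. This proves \eqref{norm} in case B. The uniqueness statement follows from the construction in both cases.

By Proposition \ref{decomp}, for any $m$ the span of $\psi$ is already spanned by $\psi(m)$ and the $\psi(m+k\al_p)$. So it is transversal by Lemma \ref{tri}.

The Lax operators of $\psi$ satisfy \eqref{C} by Lemma \ref{formal}(2), and \eqref{constraint} by construction. Conversely, \eqref{C} expresses $L_i$ on $m+\ell_i$ through $L_i$ on $\ell_i$, and in case B \eqref{constraint} determines $L_{-i}$. So the Lax data are unique.
\end{proof}

\section{The Hierarchies by Lax Operators}

Given Lax data over $\OO$, define $B_k^{(i)}\in\E$ for $1\le i\le s$ and $k\ge1$ by
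\begin{align*}
&\text{(A)}\quad B_k^{(1)}=(L_1^k)_{\ge0},\qquad B_k^{(i)}=(L_i^k)_{>0}\quad(i\ge2),\\
&\text{(B)}\quad B_k^{(i)}=C_k^{(i)}-C_k^{(i)}(1),\qquad C_k^{(i)}=(L_i^k)_{>0}-(L_{-i}^k)_{>0}.
\end{align*}
Here $C_k^{(i)}(1)$ is the result of applying $C_k^{(i)}$ to the constant function $1$. The \emph{Lax system} is
\begin{equation}\label{Lax}
\pa_{t_k^{(i)}}L_p=[\pi_p(B_k^{(i)}),L_p],\qquad\pa_{t_k^{(i)}}H_{ab}+H_{ab}B_k^{(i)}\in\I,
\end{equation}
for all $i,k,p,a,b$. A solution means Lax data over $\OO$ satisfying \eqref{Lax}.

\begin{theorem}\label{forward}
Let $\tau$ be regular and let $L_p$ be the Lax operator of $\Psi_p$. For $i<j$ put
\begin{equation}\label{rho}
\text{\rm(A)}\quad\rho_{ij}=\frac{\theta\;T_iT_j\theta}{T_i\theta\;T_j\theta},\quad\theta(m)=\tau_{m-e_1},\qquad
\text{\rm(B)}\quad\rho_{ij}=\frac{\tau_{m+e_i}\tau_{m+e_j}}{\tau_m\tau_{m+e_i+e_j}}.
\end{equation}
Then $(\rho,L_p)$ is a solution of the Lax system, $\I\Psi=0$, and $\pa_{t_k^{(i)}}\Psi=B_k^{(i)}\Psi$. Moreover
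\begin{equation}\label{ZS}
\pa_{t_l^{(j)}}B_k^{(i)}-\pa_{t_k^{(i)}}B_l^{(j)}+[B_k^{(i)},B_l^{(j)}]\in\I.
\end{equation}
\end{theorem}
\begin{proof}
\emph{The operators $H_{ij}$ in case A.} Since $w_{1,0}=1$, the vector $(T_i-T_j)\Psi$ at $m$ lies in $e^\xi U_m[[t]]$. By Corollary \ref{vanish} it equals $\rho_{ij}\Psi$ for some $\rho_{ij}\in\B$. Component $i$ gives $\rho_{ij}=-T_j(w_{i,0})/w_{i,0}$, which is \eqref{rho}. The function $H_{ij}+H_{jk}+H_{ki}$ kills $\Psi$, so it is zero. By \eqref{rho}, $T_k(\rho_{ij})/\rho_{ij}$ is symmetric in $i,j,k$. Thus \eqref{HM} holds.

\emph{The operators $H_{ij}$ in case B.} Subtracting suitable multiples of $\La_i\Psi$ and $\La_j\Psi$ from $\La_i\La_j\Psi$ leaves an element of $e^\xi U_m[[t]]$. By Corollary \ref{vanish},
\[
\La_i\La_j\Psi=a\La_i\Psi+b\La_j\Psi+c\Psi .
\]
Pairing with $\Psi$ and with $\La_i\Psi$ gives $a+b=0$ and $c=1$, by \eqref{wavebil}. Component $i$ gives $a=\La_i\La_j(w_{i,0})/\La_i(w_{i,0})$, which is \eqref{rho}.

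By \eqref{rho}, $\kappa=\La_k(\rho_{ij})/\rho_{ij}$ is symmetric in $i,j,k$. The vectors $\Psi,\La_i\Psi,\La_j\Psi,\La_k\Psi$ are independent over $\OO$, as in Lemma \ref{tri}. Express $\La_i\La_j\La_k\Psi$ through them, starting once from $\La_kH_{ij}$ and once from $\La_iH_{jk}$. The coefficients of $\La_i\Psi$ give
\[
\kappa\rho_{ij}\rho_{ik}=1+\kappa\rho_{jk}(\rho_{ij}-\rho_{ik}).
\]
This says $\kappa D_{ijk}=-1$, which is \eqref{ST}.

In both cases $\rho$ is compatible and each $\Psi_p$ is a formal solution. Lemma \ref{formal}(2) gives \eqref{C}. Condition \eqref{constraint} follows from $w_{1,0}=1$ in case A, and from \eqref{wavebil} and \eqref{line} in case B. By Lemma \ref{formal}(1) and Proposition \ref{decomp},
\begin{equation}\label{ann}
\I=\{A\in\E:A\Psi=0\}.
\end{equation}

\emph{The flows.} Write $\pa=\pa_{t_k^{(i)}}$ and $B=B_k^{(i)}$. In the following estimates we omit the exponential factors. We have
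\[
(L_p^k)_{>0}\Psi_p=z^k\Psi_p+O(z^{m_p}),\qquad(L_p^k)_{>0}\Psi_q=O(z^{m_q})\quad(q\ne p).
\]
So $\pa\Psi-B\Psi\in e^\xi U_m[[t]]$ in both cases.

In case A the first component of $\pa\Psi-B\Psi$ is $O(z^{m_1-1})$. Indeed $w_{1,0}=1$, the operator $(L_1^k)_{<0}$ lowers the order of $\Psi_1$, and so does $\La_i$ for $i\ge2$. Hence $\pa\Psi=B\Psi$ by Corollary \ref{vanish}.

In case B the same corollary gives $\pa\Psi=(B+b)\Psi$ with $b\in\B$. Pair this with $\Psi(0,t')+\Psi(e_1,t')$, whose product with every $\Psi(m,t)$ is $1$. We obtain $0=B(1)+b=b$.

Now differentiate $L_p\Psi_p=z\Psi_p$ and use $\pa\Psi_p=\pi_p(B)\Psi_p$. This gives the first equation in \eqref{Lax}. Differentiating $H_{ab}\Psi=0$ gives the second, by \eqref{ann}. Equality of the mixed derivatives of $\Psi$ gives \eqref{ZS}.
\end{proof}

\begin{theorem}\label{main}
In each of the cases A and B, the construction of Theorem \ref{forward}, followed by restriction to $t=0$ and to the lines $\ell_i$, gives bijections between the following sets:
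\begin{enumerate}
\item regular solutions of the bilinear equation \eqref{KP}, respectively \eqref{BKP}, modulo
\begin{equation}\label{gauge}
\tau_\nu\mapsto c\,\mu_1^{\nu_1}\cdots\mu_s^{\nu_s}\exp\Big(\sum_{i,k}c_{ik}t_k^{(i)}\Big)\tau_\nu,\qquad c,\mu_i\in\C^\times,\ c_{ik}\in\C;
\end{equation}
\item solutions of the Lax system \eqref{Lax};
\item Cauchy data.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{All Cauchy data come from a tau function.} Proposition \ref{static} gives an initial wave function $\psi$ with transversal span. Proposition \ref{tauexists} gives a regular $\tau$ with $\Psi(\cdot,0)=\psi$. The functions $\rho_{ij}$ and the Lax operators at $t=0$ are determined by $\psi$. So the solution attached to $\tau$ has the prescribed Cauchy data.

\emph{A solution is determined by its Cauchy data.} Its value at $t=0$ is determined by Proposition \ref{static}. Apply a projection to the second equation in \eqref{Lax}. In case A it shows that $\pa\rho_{ab}$ is the coefficient of $\La_1^0$ in $\pi_1(H_{ab}B)$. In case B it shows that $\pa\rho_{ab}$ is the coefficient of $\La_a$ in $\pi_a(H_{ab}B)$. So \eqref{Lax} expresses every first derivative of every unknown as a polynomial in finitely many values of the unknowns and of the $\rho_{ab}^{-1}$. By induction on the degree in $t$, all Taylor coefficients are determined.

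These two steps show that $(2)\to(3)$ is bijective and that every solution comes from a regular tau function.

\emph{The tau function is unique up to \eqref{gauge}.} The map \eqref{gauge} preserves \eqref{KP} and \eqref{BKP}. Put $g_i=\mu_i^{-1}\exp(-\sum_kc_{ik}z^{-k}/k)$. Then \eqref{gauge} multiplies $\Psi_i$ by $\mu_1g_i$ in case A, and $\Psi_{\pm i}$ by $g_i^{\pm1}$ in case B. So it does not change the Lax data, and it realizes all the factors $c_p$ allowed in Proposition \ref{static}.

Suppose that $\tau$ and $\tau'$ have the same Lax data. After applying \eqref{gauge} we may assume $\Psi=\Psi'$ at $t=0$. Both satisfy $\pa\Psi=B\Psi$, so $\Psi=\Psi'$. Then $r=\tau'/\tau$ satisfies
\[
\text{(A)}\quad r_{m-e_i}(t-[z^{-1}]_i)=r_{m-e_1}(t),\qquad\text{(B)}\quad r_{m-e_i}(t-[z^{-1}]_i)=r_m(t).
\]
The constant term in $z$ shows that $r$ does not depend on the site. The coefficients of $z^{-1},z^{-2},\dots$ then show successively that $\pa_{t_k^{(i)}}r=0$.
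\end{proof}

Thus the flows \eqref{Lax} preserve the constraints \eqref{HM}, \eqref{ST}, \eqref{C}, \eqref{constraint} and commute on the whole phase space, and \eqref{ZS} holds for every solution.

\begin{remark}
For $s=3$ in case A, the shifts $T_2$ and $T_3$ are the operators $\La_1$ and $\La_1\La_2$ of \cite{CWCC}. Then $H_{32}$ is their operator $H$, with $\rho=\rho_{23}$. Our $L_1$ and $L_2$ are their $L_1(\La_1)$ and $L_3(\La_1)$, and our $L_3$ is their $L_2$ expanded in a different shift. For $s=2$ in case A and $s=1$ in case B the ideal is zero, and \eqref{Lax} is the 2--Toda hierarchy \cite{UT} and the B--Toda hierarchy \cite{KZ,GWRC}, respectively.
\end{remark}

\begin{corollary}\label{DKP}
The regular tau functions of the $s$--component DKP hierarchy are exactly the even parts of the tau functions attached to solutions of \eqref{Lax} in case B.
\end{corollary}
\begin{proof}
The even part of a solution of \eqref{BKP} solves DKP. Conversely, let $\tau^0$ be a regular DKP tau function, extended by zero to odd sites. Let $W_0$ be the span of the Taylor coefficients of the $X\tau^0(m,t)$ with $|m|$ odd. The DKP equation says that $W_0$ is isotropic and that $W_0\tau^0=0$.

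For odd $k>0$, consider $X\tau^0(k\al_p,t)$ and its derivative in $t_1^{(|p|)}$, both at $t=0$. They have exact orders $k$ and $k+1$ in component $p$, and order at most $0$ in the other components. Hence $W_0+U_0=V$. The sum is direct because both summands are isotropic.

For odd $|m|$ the vector $X\tau^0(m,0)\in W_0$ is nonzero, so it defines a nonzero linear form on $U_0$. Each of these countably many forms involves finitely many coefficients of a vector of $U_0$. Choose $v_0\in U_0$ whose coefficients are algebraically independent over the countable field generated by the coefficients of the forms. Then $(v_0\tau^0)_m(0)\ne0$ for all odd $|m|$. By Lemma \ref{pair}, $\tau^0+v_0\tau^0$ is a regular solution of \eqref{BKP}.
\end{proof}

\noindent\textbf{Example.} Take $s=2$ in case B. Let $\rho=\rho_{12}$, and let $u$ be the leading coefficient of $L_1$. By \eqref{constraint} it is also the leading coefficient of $L_{-1}$, so $B_1^{(1)}=u(\La_1-\La_1^{-1})$. The leading term of \eqref{C} and the second equation in \eqref{Lax} give the closed system
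\[
\rho\,\La_2(u)=\La_1^{-1}(\rho)\,u,\qquad
\pa_{t_1^{(1)}}\rho=\La_1\La_2(u)-u-\rho^2\big(\La_1(u)-\La_2(u)\big).
\]
This is a discrete Novikov--Veselov equation of the kind studied in \cite{GK}. Any regular solution of \eqref{BKP} solves it through \eqref{rho} and $u=\tau_{m-e_1}\tau_{m+e_1}/\tau_m^2$.

\section{Lax Operator of the $[n_1,\dots,n_s]$--KdV Hierarchy}

In this section we are in case A, and $n_1,\dots,n_s$ are positive integers. Let $\lambda$ act on $V$ by multiplying the $i$--th component by $z^{n_i}$.

\begin{theorem}\label{red}
Let $\tau$ be a regular solution of \eqref{KP}, and put $\LL=\sum_{i=1}^sB_{n_i}^{(i)}\in\E^0$. The following are equivalent:
\begin{enumerate}
\item $\tau$ solves the $[n_1,\dots,n_s]$--KdV hierarchy;
\item $\pi_p(\LL)=L_p^{n_p}$ for all $p$;
\item at $t=0$ there is some $A\in\E$ with $\pi_p(A)=L_p^{n_p}$ for all $p$.
\end{enumerate}
If they hold, then $\LL\Psi=\lambda\Psi$ and
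\begin{equation}\label{redLax}
H_{ab}\LL\in\I,\qquad\pa_{t_k^{(i)}}\LL-[B_k^{(i)},\LL]\in\I.
\end{equation}
\end{theorem}
\begin{proof}
Assume (1). The case $l=1$ says that $\lambda W_\tau$ is orthogonal to all $X^-\tau(m',0)$. So $\lambda W_\tau\subset W_\tau$ by Proposition \ref{Wtau}. The order estimates in the proof of Theorem \ref{forward} give $\lambda\Psi-\LL\Psi\in e^\xi U_m^1[[t]]$. Hence $\LL\Psi=\lambda\Psi$ by Corollary \ref{vanish}. This gives (2) by Lemma \ref{formal}(1), and \eqref{redLax} by \eqref{ann}.

Clearly (2) implies (3). If (3) holds, then $\lambda\Psi(\cdot,0)=A\Psi(\cdot,0)$ takes values in $W_\tau$. The $\Psi(m,0)$ span $W_\tau$, so $\lambda W_\tau\subset W_\tau$. Therefore $\lambda^l\Psi(m,t)$ is orthogonal to every $X^-\tau(m',t')$, which is (1).
\end{proof}

The first condition in \eqref{redLax} is the only constraint on the initial value of $\LL$.

\begin{theorem}\label{redconv}
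Let $\rho$ be compatible over $\C$, and let
\[
\LL^0=\La_1^{n_1}+\sum_{k=0}^{n_1-1}u_{1,k}\La_1^k+\sum_{i=2}^s\sum_{k=1}^{n_i}u_{i,k}\La_i^k
\]
have complex coefficients, with $u_{i,n_i}$ nowhere zero for $i\geq2$. Then $(\rho,\LL^0)$ is the value at $t=0$ of the pair $(\rho,\LL)$ of a regular $[n_1,\dots,n_s]$--KdV tau function if and only if $H_{ab}\LL^0\in\I$ for all $a,b$.
\end{theorem}
\begin{proof}
Necessity is \eqref{redLax}. For sufficiency, note that $Y_p=\pi_p(\LL^0)$ has exact order $n_p$, and that $Y_1$ is monic. On $\ell_p$, the equation $Y_p\psi_p=z^{n_p}\psi_p$ is a triangular sequence of recursions of step $n_p$. So it has a solution of type $p$, and for $p=1$ we may take $w_0=1$. Extend $\psi_p$ to a formal solution on $Q$.

Since $\I\LL^0\subset\I$, the series $z^{-n_p}\LL^0\psi_p=z^{-n_p}Y_p\psi_p$ is also a formal solution. It agrees with $\psi_p$ on $\ell_p$, and hence everywhere by Lemma \ref{formal}(3). So the Lax operator $L_p$ of $\psi_p$ satisfies $L_p^{n_p}=Y_p$.

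The $L_p$ and $\rho$ are Lax data over $\C$. By Theorem \ref{main} they are the initial value of the solution attached to a regular $\tau$. This $\tau$ satisfies condition (3) of Theorem \ref{red}. Finally, $\LL|_{t=0}$ and $\LL^0$ lie in $\E^0$ and have the same projections, so they are equal by Proposition \ref{decomp}.
\end{proof}

\section{Conclusions and Discussions}

For any number of components, the Shiota construction describes the regular solutions of both hierarchies completely.
\begin{itemize}
\item The $s$--component KP hierarchy is equivalent to scalar Lax equations for $s$ operators in $s-1$ independent shifts, coupled by the operators $T_i-T_j-\rho_{ij}$.
\item The $s$--component large BKP hierarchy is equivalent to $s$ copies of the B--Toda hierarchy, coupled by the discrete Moutard operators $\La_i\La_j-1-\rho_{ij}(\La_i-\La_j)$. Its solutions give all regular DKP tau functions.
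\item The free data are a solution of \eqref{HM} or \eqref{ST} and one operator on each of $s$ lines.
\item The $[n_1,\dots,n_s]$--KdV reduction holds exactly when the operators $L_p^{n_p}$ are the projections of one operator $\LL$.
\end{itemize}

The results concern formal power series in $t$, and we make no claim about convergence. Regularity is needed because the wave functions and the $\rho_{ij}$ involve division by $\tau_\nu$ at every site. In particular, tau functions supported on finitely many sites are not covered. In Theorem \ref{redconv} the roots $L_p$ involve a choice, so the pair $(\rho,\LL^0)$ need not determine the solution. It would be natural to extend the equivalence to hierarchies with additional neutral fermions, such as the D--Toda hierarchy \cite{CM}, where differential operators enter alongside the shifts.

\end{document}
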